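\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Horn satisfiability with a modular constraint in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The satisfiability of a Horn formula can be decided in linear time.
If the number of true variables is prescribed modulo a fixed integer $m$, the problem remains polynomial when $m$ is a prime power.
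For all other moduli it is not polynomial, assuming the exponential time hypothesis.
Brakensiek, Gopi and Guruswami conjectured that in any polynomial with $n$ monomials that represents the NAND function modulo $m$, some $n^{o(1)}$ monomials cover all variables, and they showed that a subexponential algorithm would follow.\\
We prove this conjecture, with the bound $\exp((\log n)^{1-1/r+o(1)})$ when $m$ has $r$ distinct prime factors.
Hence, the problem can be solved in time $\exp(n^{o(1)})$ for every fixed modulus.
For $r \ge 2$, it is neither in P nor NP-hard under the exponential time hypothesis.
The results extend to finite abelian groups and to constraints that are closed under a semilattice operation.
The exponent $1-1/r$ cannot be lowered without improving the degree bound of Tardos and Barrington.
\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that $\varphi$ is a Horn formula in the Boolean variables $x_1, \dots, x_n$, that is, a conjunction of clauses with at most one positive literal each.
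We identify an assignment with its set of true variables.
The satisfying assignments are closed under intersection, so for any set $A$ of variables there is a smallest satisfying assignment containing $A$, if there is one at all.
It can be found in linear time \citep{Dowling1984}.

We are interested in satisfying assignments that also obey the global constraint
\begin{equation}\label{eq:mod}
x_1 + \dots + x_n \equiv b \pmod m,
\end{equation}
where the modulus $m \ge 2$ is fixed.
Throughout, $r$ denotes the number of distinct prime factors of $m$.
This problem was introduced by \citet{Brakensiek2019}.
Their algorithm runs through all sets $A$ of at most $d$ variables, and tests \eqref{eq:mod} on the smallest satisfying assignment containing $A$.
For $r = 1$, they show that $d = m-1$ is sufficient, so that the running time is polynomial.

The situation changes for $r \ge 2$, and thus already for $m = 6$.
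Under the exponential time hypothesis (ETH) of \citet{Impagliazzo2001}, every algorithm then needs time
\begin{equation}\label{eq:ETH}
\exp\big(\Omega((\log n/\log\log n)^{r})\big);
\end{equation}
see \citet{Brakensiek2019}.
This bound is only quasipolynomial.
We are not aware of a published algorithm that runs in time $2^{o(n)}$.

The required value of $d$ is governed by a property of polynomials.
A multilinear polynomial $P$ in $k$ variables with integer coefficients \emph{represents NAND modulo $m$} if $(1, \dots, 1)$ is its only zero modulo $m$ in $\{0,1\}^k$.
Its \emph{covering number} is the smallest number of its monomials that together contain all variables.
The polynomials of \citet{Barrington1994} have covering number $\Omega((\log n/\log\log n)^{r-1})$, where $n$ is the number of monomials.
\citet[Conjecture 3.20 in the arXiv version]{Brakensiek2019} conjectured that the covering number is always $n^{o(1)}$, and they observed that their algorithm would then solve the problem in time $\exp(n^{o(1)})$.
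As evidence, they proved this bound for the fractional covering number.
Standard rounding of a fractional cover loses a factor $\log k$.
This is too much, since $k$ may be exponential in $n$.

In this paper, we prove the conjecture and draw its algorithmic consequences.
Let
\begin{equation}\label{eq:lambda}
\lambda_r(n) = (\log n)^{1-1/r}(\log\log n)^{1/r}.
\end{equation}
First, we show that the covering number is at most $\exp(O(\lambda_r(n)))$.
This is a special case of Theorem \ref{thm:main}, which concerns arbitrary intersection-closed families with weights in a fixed finite abelian group.
Second, we obtain an algorithm for Horn satisfiability under the constraint \eqref{eq:mod} whose running time is
\begin{equation}\label{eq:time}
\exp\big(\exp(O(\lambda_r(n)))\big) = \exp(n^{o(1)}),
\end{equation}
up to a factor that is polynomial in the length of the formula.
Together with \eqref{eq:ETH}, this shows that the problem is NP-intermediate under the ETH whenever $r \ge 2$.
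Third, we extend the algorithm from Horn clauses to constraints on any finite domain that are closed under a semilattice operation; see Section \ref{sec:semilattice}.

Our method does not round a fractional cover.
We keep adding elements to $A$ as long as this substantially reduces the number of distinguishable elements that carry weight.
When no such step remains, a random sample yields many closed sets that can be enlarged independently of each other, and each enlargement can change the weight modulo a prescribed prime.
After a random restriction, the weight is a polynomial of low degree in these choices.
We then correct the weight for one prime at a time.
This requires changing the value of a polynomial over one prime field while preserving the values of polynomials over the others, which is the subject of Section \ref{sec:poly}.

A gap remains between \eqref{eq:ETH} and \eqref{eq:time}, and we do not decide whether the problem can be solved in quasipolynomial time.
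For the covering number, the gap reflects an older question.
The smallest degree of a polynomial in $k$ variables that represents NAND modulo $m$ is $O(k^{1/r})$ by \citet{Barrington1994}, and it is $\Omega((\log k)^{1/(r-1)})$ by \citet{Tardos1998}.
In Section \ref{sec:degree}, we note that any improvement of the exponent $1-1/r$ in \eqref{eq:lambda} would improve the latter bound.

The set families behind the conjecture were first considered by \citet{Naegele2019}, as obstructions to their algorithm for submodular minimization under congruency constraints.
They settled the case of prime powers.
For families that are also closed under union, a zero-sum argument applies to all moduli \citep{Naegele2023}.
Global cardinality constraints, as opposed to modular ones, have been classified by \citet{Bulatov2010}.
The limited interplay of low-degree polynomials in different characteristics appears in other forms in \citet{Smolensky1987}, \citet{Bourgain2005}, and \citet{Gopalan2010}.

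\section{Closure systems and minimal solutions}\label{sec:closure}
We begin with a setting that contains both Horn formulas and polynomials.
Logarithms are natural, and we assume $n \ge 16$ whenever $\lambda_r(n)$ appears.
For a function $\gamma$ with values in an abelian group, we write $\gamma(S) = \sum_{v \in S} \gamma(v)$.

\begin{definition}\label{def:closure}
A \emph{closure system} on a finite set $V$ is a family of subsets of $V$ that contains $V$ and is closed under intersection.
Its members are called \emph{closed}.
For $A \subseteq V$, we denote the smallest closed set containing $A$ by $\cl(A)$, and we say that $A$ \emph{generates} $\cl(A)$.
\end{definition}

\begin{definition}
Let $G$ be a finite abelian group, $\gamma\colon V \to G$, and $b \in G$.
A \emph{solution} is a closed set $S$ with $\gamma(S) = b$.
It is \emph{minimal} if none of its proper subsets is a solution.
\end{definition}

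From now on, $m \ge 2$ is the order of $G$, and $p_1, \dots, p_r$ are the distinct prime factors of $m$.
Implied constants depend on $m$ only.
Products of cyclic groups allow for any fixed number of simultaneous congruences.

\begin{example}\label{ex:systems}
Let $G = \Z/m\Z$.
\begin{enumerate}[label=(\alph*)]
\item Let $V$ be the set of variables of a Horn formula.
The satisfying assignments, together with $V$, form a closure system.
The constraint \eqref{eq:mod} corresponds to $\gamma \equiv 1$.
\item Let $P$ represent NAND modulo $m$ in $k$ variables.
Let $V$ be the set of its nonconstant monomials, viewed as subsets of $\{1, \dots, k\}$, let $\gamma$ give their coefficients, and let $-b$ be the constant term.
The sets
\[
C_X = \{v \in V : v \subseteq X\}, \quad X \subseteq \{1, \dots, k\},
\]
form a closure system, and $\gamma(C_X) - b$ is the value of $P$ at the indicator vector of $X$.
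Hence, $V$ is the only solution.
A set of monomials generates $V$ if and only if it covers all variables.
\end{enumerate}
\end{example}

Our aim is to show that every minimal solution has a small generating set.
It is convenient to replace $\gamma$ by one weight function for each prime, which takes only two values on closed sets.
Any change of a wrong value then yields the correct one.
The passage to tuples of elements in the following lemma is the device used for prime powers by \citet{Naegele2019} and, in terms of polynomials, by \citet{Brakensiek2019}.

\begin{definition}\label{def:reduced}
A \emph{reduced system} consists of a closure system on a finite set $W$ and functions $w_j\colon W \to \F_{p_j}$, $j = 1, \dots, r$, such that
\begin{enumerate}[label=(\alph*)]
\item $w_j(C) \in \{0,1\}$ for all $j$ and all closed sets $C$, and
\item a closed set $C$ satisfies $w_j(C) = 1$ for all $j$ if and only if $C = W$.
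\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduced}
Let $S$ be a minimal solution in a closure system on $n$ elements.
Then, there is a reduced system with $|W| \le (n+1)^m$ such that, if $W$ is generated by $d$ elements, then $S$ is generated by at most $md$ elements.
\end{lemma}
\begin{proof}
Let $W$ consist of the subsets of $S$ with fewer than $m$ elements.
For a closed set $C \subseteq S$, let $\hat C = \{T \in W : T \subseteq C\}$.
The map $C \mapsto \hat C$ is injective and preserves intersections, so its image is a closure system on $W = \hat S$.
If $T_1, \dots, T_d$ generate $W$, then their union generates $S$.

Write $G$ as a product of cyclic groups of prime power order, and consider a factor $\Z/q\Z$ where $q$ is a power of $p_j$.
Represent the corresponding coordinate of each $\gamma(v)$ by a nonnegative integer.
For $C \subseteq S$, let $\kappa(C)$ be the sum of these integers over $S \setminus C$.
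By Lucas' theorem, the binomial coefficient
\[
\binom{\kappa(C) + q - 1}{q-1}
\]
is congruent to $1$ modulo $p_j$ if $q$ divides $\kappa(C)$, and to $0$ otherwise.
It is an integer-valued polynomial of degree at most $q-1$ in the indicator vector of $C$.
Its multilinear expansion has integer coefficients, by M\"obius inversion.

Multiply these polynomials over all factors that belong to $p_j$.
The product has degree at most $m-1$.
Let $w_j(T)$ be the coefficient of the monomial $T$ in its multilinear expansion, reduced modulo $p_j$.
Then, $w_j(\hat C) = 1$ if $\gamma(C)$ and $\gamma(S)$ agree in all factors that belong to $p_j$, and $w_j(\hat C) = 0$ otherwise.
This gives (a), and (b) follows from the minimality of $S$.
\end{proof}

\section{Polynomials in different characteristics}\label{sec:poly}
In this section, $t \ge 2$ is an integer.
The degree of a function $f\colon \{0,1\}^L \to \F_p$ is the degree of its multilinear expansion.
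It does not increase when variables are identified or set to zero.
A function of degree at most $t$ is constant if it is constant on the vectors with at most $t$ ones.
We denote the unit vectors by $e_1, \dots, e_L$, and we call $f$ \emph{fully sensitive} if $f(e_i) \neq f(0)$ for all $i$.

\subsection{Two primes}
The following lemma states that a fully sensitive polynomial can be changed without changing a given system of polynomials in another characteristic.
In the proof, we construct a subspace on which the system vanishes, one vector at a time, as in \citet{Cohen2015}.
In addition, we control the sparse linear forms that vanish on this subspace, by an argument in the spirit of the lemma of \citet{Chang2002}.

We use the second theorem of \citet{Warning1935}: If polynomials in $L$ variables over $\F_\ell$ have a common zero in $\F_\ell^L$, and their degrees sum to at most $D$, then they have at least $\ell^{L-D}$ common zeros.

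\begin{lemma}\label{lem:two}
Let $\ell \ne p$ be primes and $E \ge 1$.
Let $f_1, \dots, f_E\colon \{0,1\}^L \to \F_\ell$ and $g\colon \{0,1\}^L \to \F_p$ have degree at most $t$, and let $g$ be fully sensitive.
If
\begin{equation}\label{eq:twobound}
L > E\,\big(10\,t\log(\ell L)\big)^{2\ell t},
\end{equation}
then there exists $x \in \{0,1\}^L$ such that $g(x) \neq g(0)$ and $f_a(x) = f_a(0)$ for all $a$.
\end{lemma}
\begin{proof}
We may assume that all functions vanish at $0$.
Suppose that $g$ vanishes on all common zeros of $f_1, \dots, f_E$.
For $y \in \F_\ell^L$, let $\bar y \in \{0,1\}^L$ be the indicator vector of the support of $y$, and let
\[
\tilde f_a(y) = f_a(\bar y), \qquad \tilde g(y) = g(\bar y).
\]
Since $\bar y_i = y_i^{\ell-1}$ in $\F_\ell$, we can regard $\tilde f_a$ as a polynomial of degree at most $\delta = (\ell-1)t$.
The function $\tilde g$ vanishes on the common zeros of the $\tilde f_a$.
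We call $u \in \F_\ell^L$ \emph{short} if it has at most $2t$ nonzero coordinates.
There are at most $(\ell L)^{2t}$ short vectors.
Let
\[
H = \lceil 8t\log(\ell L)\rceil, \qquad D = E\delta(H+1)^\delta.
\]

First, we choose $y_1, \dots, y_H \in \F_\ell^L$ such that, for all $a$ and all $h \le H$, the polynomial $\tilde f_a(z_1y_1 + \dots + z_hy_h)$ in the indeterminates $z_1, \dots, z_h$ is zero.
This holds for $h = 0$.
Given $y_1, \dots, y_h$ with $h < H$, let $Z_h$ be the set of admissible choices for $y_{h+1}$.
It is defined by the vanishing of at most $E(H+1)^\delta$ coefficients, and each of them is a polynomial of degree at most $\delta$ in $y_{h+1}$.
Since $0 \in Z_h$, Warning's theorem gives
\begin{equation}\label{eq:density}
|Z_h| \ge \ell^{L-D}.
\end{equation}

We call a short vector \emph{biased} at step $h$ if it is orthogonal to more than three quarters of $Z_h$.
Let $u_1, \dots, u_B$ be a maximal linearly independent set of biased vectors, and let $X_h$ be the union of their supports.
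Every biased vector is supported in $X_h$.
Suppose that $B \ge 1$.
By Markov's inequality, at least a quarter of the $y \in Z_h$ satisfy $\langle u_i, y\rangle \ne 0$ for fewer than $B/3$ indices $i$.
For $y$ uniform in $\F_\ell^L$, the values $\langle u_i, y\rangle$ are independent, and each is nonzero with probability at least $1/2$.
Hence, Hoeffding's inequality and \eqref{eq:density} imply $\ell^{-D}/4 \le \exp(-B/18)$.
It follows that $B \le 54D\log\ell$, and
\begin{equation}\label{eq:Xh}
|X_h| \le 108\,tD\log\ell.
\end{equation}

Consider the short vectors that are orthogonal to $y_1, \dots, y_h$ and are not supported in $X_0 \cup \dots \cup X_h$.
None of them is biased at step $h$.
By averaging, we can choose $y_{h+1} \in Z_h$ to be orthogonal to at most three quarters of them.

Let $U$ be the span of $y_1, \dots, y_H$, and let $X = X_0 \cup \dots \cup X_{H-1}$.
Since $(3/4)^H(\ell L)^{2t} < 1$, we have that
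\begin{equation}\label{eq:short}
\text{every short vector in $U^\perp$ is supported in $X$.}
\end{equation}
Furthermore, all $\tilde f_a$ vanish on $U$, and so does $\tilde g$.

Second, we show that $X = \{1, \dots, L\}$.
As $\ell \neq p$, the algebraic closure of $\F_p$ contains a primitive $\ell$th root of unity $\zeta$, and we can expand
\[
\tilde g(y) = \sum_{u \in \Lambda} \alpha_u \zeta^{\langle u, y\rangle}.
\]
The function $\tilde g$ is a sum of functions that depend on at most $t$ coordinates each.
Therefore, we can take $\Lambda$ to be the set of vectors with at most $t$ nonzero coordinates.
Distinct characters of $U$ are linearly independent, so the coefficients $\alpha_u$ sum to zero over the intersection of $\Lambda$ with any coset of $U^\perp$.
By \eqref{eq:short}, two elements of $\Lambda$ in the same coset agree outside $X$.
For $i \notin X$, the factor $\zeta^{\langle u, e_i\rangle}$ is thus constant on each of these intersections, and $\tilde g(e_i) = 0$.
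Since $g$ is fully sensitive, there is no such $i$.

Finally, we have $t\log\ell \le H/8$, $H \ge 12$, and $\delta \le (H+1)^\delta$.
Hence, \eqref{eq:Xh} yields
\[
L \le 108\,HtD\log\ell \le 14H^2E\delta(H+1)^\delta \le E(H+1)^{2\delta+4}.
\]
This contradicts \eqref{eq:twobound}, because $2\delta + 4 \le 2\ell t$ and $H + 1 \le 10\,t\log(\ell L)$.
\end{proof}

We will use the lemma in the following simplified form.

\begin{corollary}\label{cor:two}
There is an integer $c \ge 2$, depending only on $m$, such that the conclusion of Lemma \ref{lem:two} holds whenever $\ell \le m$ and $L \ge (Et^t)^c$.
\end{corollary}
\begin{proof}
Write $L = z^t$, so that $z \ge t^c \ge 2^c$.
If $c$ is large enough in terms of $m$, then
\[
10\,t\log(\ell L) \le 10\,z^{2/c}\log(mz) < z^{1/(4m)}.
\]
Since $E \le \sqrt{L}$, this implies \eqref{eq:twobound}.
\end{proof}

\subsection{Several primes}
To preserve polynomials in several characteristics, we eliminate them one at a time by merging variables into blocks, following \citet{Tardos1998}.
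Corollary \ref{cor:two} allows us to retain full sensitivity in the process.
We define
\[
L_0 = 1, \qquad L_h = L_{h-1}\,(tL_{h-1})^{ct}, \quad h \ge 1.
\]
This sequence is increasing, and by induction,
\begin{equation}\label{eq:Lh}
\log L_h \le (3ct)^h\log t.
\end{equation}

\begin{proposition}\label{prop:several}
Let $\ell_1, \dots, \ell_h, p$ be distinct primes not exceeding $m$, and let $L \ge L_h$.
Let $f_a\colon\{0,1\}^L \to \F_{\ell_a}$, $a = 1, \dots, h$, and $g\colon\{0,1\}^L \to \F_p$ have degree at most $t$, and let $g$ be fully sensitive.
Then, there exists $x \in \{0,1\}^L$ such that $g(x) \neq g(0)$ and $f_a(x) = f_a(0)$ for all $a$.
\end{proposition}
\begin{proof}
We use induction on $h$, where $x = e_1$ settles the case $h = 0$.
We identify vectors with sets of variables.
Let $k = L_{h-1}$, and take $k$ disjoint groups of $(tk)^{ct}$ variables each.
Successively for $i = 1, \dots, k$, we choose a subset $Y_i$ of the $i$th group such that $g(Y_i) \ne g(\emptyset)$, and such that $f_h$ equals $f_h(\emptyset)$ on every union of at most $t$ of the sets $Y_1, \dots, Y_i$.

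To find $Y_i$, we consider the functions
\[
Y \mapsto f_h\Big(Y \cup \bigcup_{i' \in T} Y_{i'}\Big), \qquad T \subseteq \{1, \dots, i-1\}, \quad |T| \le t-1,
\]
on the subsets $Y$ of the $i$th group.
There are at most $k^t$ of them, and all take the value $f_h(\emptyset)$ at $Y = \emptyset$.
Corollary \ref{cor:two} provides $Y_i$.

Now, identify the variables within each $Y_i$, and set all other variables to zero.
On the resulting cube of dimension $k$, all degrees are at most $t$, the function $f_h$ is constant, and $g$ is fully sensitive.
The induction hypothesis for $f_1, \dots, f_{h-1}$ and $g$ completes the proof.
\end{proof}

\section{Results for closure systems}\label{sec:results}

\subsection{Small generating sets}
Consider a reduced system with $N = |W|$.
For $A \subseteq W$, we partition $W \setminus \cl(A)$ into \emph{$A$-classes}, where $u$ and $v$ lie in the same class if
\[
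\cl(A \cup \{u\}) = \cl(A \cup \{v\}).
\]
Every closed set containing $A$ is the union of $\cl(A)$ and some $A$-classes.
If $A \subseteq A'$, then every $A'$-class is a union of $A$-classes.

We call a class $K$ \emph{$j$-active} if $w_j(K) \ne 0$, and we denote the number of $j$-active $A$-classes by $\nu_j(A)$.
Every $j$-active $A'$-class contains a $j$-active $A$-class, so $\nu_j(A') \le \nu_j(A)$.
If $\nu_j(A) = 0$, then $w_j(C) = w_j(W) = 1$ for all closed sets $C \supseteq A$.
In particular, $A$ generates $W$ once all $\nu_j(A)$ vanish.

The following definition describes the situation in which a few more elements do not bring us substantially closer to this goal.

\begin{definition}
Let $J(A) = \{j : \nu_j(A) > 0\}$, and let $s$ be a positive integer.
The set $A$ is \emph{$s$-stable} if $J(A) \ne \emptyset$ and
\[
\nu_j(A \cup B) > \Big(1 - \frac{1}{4r}\Big)\nu_j(A)
\]
for all $j \in J(A)$ and all $B \subseteq W$ with $|B| \le rs$.
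\end{definition}

Above a stable set, there are many closed sets that can be enlarged individually.
Each of them can change any of the remaining weights, no matter how the others have been enlarged.

\begin{lemma}\label{lem:switches}
Let $A$ be $s$-stable.
Then, there are an index set $\Gamma$ with $|\Gamma| \ge s/2$ and closed sets $H_i$, $i \in \Gamma$, with $A \subseteq H_i \subsetneq W$, that have the following property.
Let $i \in \Gamma$ and $j \in J(A)$, and let $Y$ be a closed set containing $\bigcap_{i' \in \Gamma \setminus \{i\}} H_{i'}$.
Then, there is a closed set $H_i' \supseteq H_i$ such that
\[
w_j(Y \cap H_i') \ne w_j(Y \cap H_i).
\]
\end{lemma}
\begin{proof}
We call a $j$-active $A$-class \emph{isolated} with respect to $B$ if it is contained in an $(A \cup B)$-class that contains no other $j$-active $A$-class.
Let $\iota_j(B)$ be the number of such classes.
Every $j$-active $(A \cup B)$-class contains either an isolated class or at least two $j$-active $A$-classes that are not isolated.
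Hence,
\[
\nu_j(A \cup B) \le \iota_j(B) + \tfrac12\big(\nu_j(A) - \iota_j(B)\big).
\]
For $j \in J(A)$ and $|B| \le rs$, stability implies
\begin{equation}\label{eq:isolated}
\iota_j(B) > \Big(1 - \frac{1}{2r}\Big)\nu_j(A).
\end{equation}

For $i = 1, \dots, s$ and $j \in J(A)$, choose a $j$-active $A$-class $K_{ij}$ uniformly at random, all independently, and fix an element $v_{ij} \in K_{ij}$.
Let
\[
B_i = \{v_{i'j} : i' \ne i,\ j \in J(A)\}, \qquad H_i = \cl(A \cup B_i).
\]
Let $\Gamma$ consist of those $i$ for which, for every $j \in J(A)$, the $j$-active class $K_{ij}$ is isolated with respect to $B_i$.
Since $K_{ij}$ is independent of $B_i$, inequality \eqref{eq:isolated} shows that each $i$ belongs to $\Gamma$ with probability at least $1/2$.
We fix an outcome with $|\Gamma| \ge s/2$.
For $i \in \Gamma$, we have $v_{ij} \notin H_i$, and therefore $H_i \ne W$.

Now, let $i$, $j$, and $Y$ be as in the statement.
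The set $Y$ is closed and contains $A$ and $v_{ij}$, so it contains $K_{ij}$.
Let $K$ be the $(A \cup B_i)$-class containing $K_{ij}$.
Then, $Y \cap K$ is a union of $A$-classes, exactly one of which is $j$-active.
Hence, $w_j(Y \cap K) \neq 0$.

Among all $(A \cup B_i)$-classes $K'$ with $w_j(Y \cap K') \ne 0$, choose one for which $H_i' = \cl(H_i \cup K')$ is minimal with respect to inclusion.
Any other $(A \cup B_i)$-class $K'' \subseteq H_i'$ satisfies $\cl(H_i \cup K'') \subsetneq H_i'$, and thus $w_j(Y \cap K'') = 0$.
It follows that
\[
w_j(Y \cap H_i') - w_j(Y \cap H_i) = w_j(Y \cap K') \neq 0. \qedhere
\]
\end{proof}

We now combine Lemma \ref{lem:switches} with the results of Section \ref{sec:poly}.

\begin{proposition}\label{prop:unstable}
Let $t \ge 2$, $L = L_{r-1}$, and $s = 4rL\lceil N^{1/t}\rceil$.
Then, no subset of $W$ is $s$-stable.
\end{proposition}
\begin{proof}
Suppose that $A$ is $s$-stable, and take $H_i$, $i \in \Gamma$, from Lemma \ref{lem:switches}.
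For $v \in W$, let $\supp(v) = \{i \in \Gamma : v \notin H_i\}$.
A uniformly random subset of $\Gamma$ with $rL$ elements contains a given set of more than $t$ indices with probability at most $(rL/|\Gamma|)^{t+1} < 1/N$.
Hence, there is a set $I \subsetneq \Gamma$ with $|I| = rL$ such that, for all $v \in W$,
\begin{equation}\label{eq:sparse}
\supp(v) \subseteq I \implies |\supp(v)| \le t.
\end{equation}
We split $I$ into sets $I_1, \dots, I_r$ of size $L$.

A \emph{state} is a choice of closed sets $E_i \supseteq H_i$, $i \in \Gamma$, with $E_i = H_i$ for $i \notin I$.
It determines the closed set
\[
C = \bigcap_{i \in \Gamma} E_i,
\]
which satisfies $A \subseteq C \subsetneq W$ because $I \ne \Gamma$.
An element $v$ belongs to $C$ if and only if $v \in E_i$ for all $i \in \supp(v)$.
If $\supp(v) \not\subseteq I$, this fails in every state.
By \eqref{eq:sparse}, the membership of any given element in $C$ therefore depends on at most $t$ of the sets $E_i$.

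For $j = 0, 1, \dots, r$, we construct a state with $w_1(C) = \dots = w_j(C) = 1$ and with $E_i = H_i$ for all $i \in I_{j+1} \cup \dots \cup I_r$.
For $j = 0$, we take $E_i = H_i$ for all $i$.
Suppose that the state for $j-1$ has been found.
If it satisfies $w_j(C) = 1$, we keep it.
Otherwise, $w_j(C) = 0$, which implies $j \in J(A)$.
For each $i \in I_j$, we apply Lemma \ref{lem:switches} with $Y = \bigcap_{i' \ne i} E_{i'}$ and obtain a closed set $H_i'$.

For $x \in \{0,1\}^{I_j}$, let $C(x)$ be the closed set obtained by replacing $H_i$ with $H_i'$ for all $i \in I_j$ with $x_i = 1$.
For every $a$, the function $x \mapsto w_a(C(x))$ is a sum of functions that depend on at most $t$ coordinates each, so it has degree at most $t$ over $\F_{p_a}$.
For $a = j$, it is fully sensitive by the choice of the sets $H_i'$.
Since $L \ge L_{j-1}$, Proposition \ref{prop:several} yields an $x$ with $w_a(C(x)) = 1$ for all $a < j$ and $w_j(C(x)) \neq 0$.
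By Definition \ref{def:reduced} (a), we have $w_j(C(x)) = 1$, as required.

The state for $j = r$ gives a closed set $C \ne W$ with $w_j(C) = 1$ for all $j$.
This contradicts Definition \ref{def:reduced} (b).
\end{proof}

Our main result follows by iterating Proposition \ref{prop:unstable}.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of order $m \ge 2$, and let $r$ be the number of distinct prime factors of $m$.
There is a constant $c_m$ such that, in every closure system on $n$ elements with weights in $G$, every minimal solution is generated by at most
\[
d_m(n) = \exp\big(c_m(\log n)^{1-1/r}(\log\log n)^{1/r}\big)
\]
elements.
\end{theorem}
\begin{proof}
Consider the reduced system from Lemma \ref{lem:reduced}, and let $s$ be as in Proposition \ref{prop:unstable}.
We start with $A = \emptyset$.
As long as $J(A) \ne \emptyset$, we can add at most $rs$ elements to $A$ such that some positive $\nu_j$ shrinks to at most $1 - 1/(4r)$ times its value.
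None of the other $\nu_j$ increases.
Since $\nu_j(\emptyset) \le N$, this happens at most $4r\log N + 1$ times for each $j$.
Hence, $W$ is generated by at most $r^2s(4r\log N + 1)$ elements.

We have $\log N = O(\log n)$.
By Lemma \ref{lem:reduced} and \eqref{eq:Lh}, the minimal solution is therefore generated by at most $d$ elements, where
\[
\log d = O\Big(t^{r-1}\log t + \frac{\log n}{t} + \log\log n\Big).
\]
The choice $t = \max\{2, \lceil(\log n/\log\log n)^{1/r}\rceil\}$ gives $\log d = O(\lambda_r(n))$.
\end{proof}

Applying the theorem to Example \ref{ex:systems} (b) proves the conjecture of \citet{Brakensiek2019}.

\begin{corollary}\label{cor:covering}
Every polynomial with at most $n$ monomials that represents NAND modulo $m$ has covering number at most $d_m(n) = n^{o(1)}$.
\end{corollary}

\subsection{Enumeration algorithm}\label{sec:algorithm}
Theorem \ref{thm:main} shows that all minimal solutions appear among the sets $\cl(A)$ with $|A| \le d_m(n)$.
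There are $\exp(\exp(O(\lambda_r(n))))$ such sets $A$.
Hence, it suffices that closures can be computed efficiently.
For Horn formulas, we obtain the following guarantee for the algorithm of \citet{Brakensiek2019}.

\begin{corollary}\label{cor:horn}
Let $G$ be fixed.
Let $\varphi$ be a Horn formula of length $|\varphi|$ in $n$ variables with weights $\gamma$ in $G$, and let $b \in G$.
In deterministic time
\[
\exp\big(\exp(O(\lambda_r(n)))\big)\,|\varphi|^{O(1)},
\]
one can find a satisfying assignment $S$ with $\gamma(S) = b$, or decide that there is none.
\end{corollary}
\begin{proof}
For each $A$ with $|A| \le d_m(n)$, add the variables in $A$ to $\varphi$ as unit clauses.
If the resulting formula is satisfiable, compute its smallest satisfying assignment, which is $\cl(A)$, and test its weight.
If some satisfying assignment has weight $b$, then an inclusion-minimal one is a minimal solution in the closure system of Example \ref{ex:systems} (a).
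By Theorem \ref{thm:main}, it is among the assignments tested.
\end{proof}

Since all minimal solutions are listed, the algorithm can also minimize any nonnegative linear cost of the true variables.
Dual Horn formulas reduce to Horn formulas by negating all variables.

\begin{corollary}
Assume the ETH, and suppose that $m$ is not a prime power.
Then, Horn satisfiability under the constraint \eqref{eq:mod} is neither in P nor NP-hard.
\end{corollary}
\begin{proof}
The first statement follows from the lower bound \eqref{eq:ETH} of \citet{Brakensiek2019}.
A polynomial-time reduction from 3-SAT with $k$ variables produces instances of size $k^{O(1)}$.
By Corollary \ref{cor:horn}, 3-SAT could then be solved in time $\exp(k^{o(1)})$, which contradicts the ETH.
\end{proof}

\section{Generalization to semilattices}\label{sec:semilattice}
Horn formulas describe the Boolean relations that are closed under the coordinatewise minimum.
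We now replace $\{0,1\}$ with a fixed finite partially ordered set $(\mathcal{D}, \preceq)$ in which any two elements $a, a'$ have a greatest lower bound $a \wedge a'$.

An instance has variables $x_1, \dots, x_n$ with values in $\mathcal{D}$ and a list of local constraints.
Each local constraint requires a tuple of variables to lie in an explicitly listed relation that is closed under the coordinatewise operation $\wedge$.
In addition, we impose the global constraint
\begin{equation}\label{eq:global}
\gamma_1(x_1) + \dots + \gamma_n(x_n) = b,
\end{equation}
where $b \in G$ and the functions $\gamma_i\colon \mathcal{D} \to G$ are arbitrary.

\begin{proposition}
Let $\mathcal{D}$ and $G$ be fixed.
One can find an assignment that satisfies all local constraints and \eqref{eq:global}, or decide that there is none, in deterministic time $\exp(\exp(O(\lambda_r(n))))$ times a polynomial in the size of the instance.
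\end{proposition}
\begin{proof}
Let $V = \{1, \dots, n\} \times \mathcal{D}$, and encode $x \in \mathcal{D}^n$ by
\[
S(x) = \{(i,a) \in V : a \preceq x_i\}.
\]
The encoding is injective and satisfies $S(x \wedge x') = S(x) \cap S(x')$.
Hence, the sets $S(x)$ for which $x$ satisfies the local constraints, together with $V$, form a closure system.
By M\"obius inversion on $\mathcal{D}$, there is a function $\gamma\colon V \to G$ with $\sum_{a \preceq a'} \gamma(i,a) = \gamma_i(a')$ for all $i$ and $a'$.
The constraint \eqref{eq:global} then reads $\gamma(S(x)) = b$.

For $A \subseteq V$, the condition $A \subseteq S(x)$ consists of unary constraints $a \preceq x_i$, which are also closed under $\wedge$.
The smallest assignment satisfying these and the local constraints can be found by the usual consistency procedure \citep{Jeavons1997}.
That is, we repeatedly delete a value of a variable if some constraint on this variable has no tuple that uses this value and consists of remaining values only.
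If some variable loses all its values, there is no such assignment.
Otherwise, let $x_i$ be the greatest lower bound of the remaining values of the $i$th variable.
In each constraint, $x$ yields the greatest lower bound of the remaining tuples, so the constraint is satisfied.
Every other satisfying assignment uses remaining values only, and thus $S(x) = \cl(A)$.

Since $|V| = O(n)$, the result follows from Theorem \ref{thm:main} as in the proof of Corollary \ref{cor:horn}.
\end{proof}

\section{Degree of the NAND function}\label{sec:degree}
The known lower bound on the covering number is polylogarithmic, so one may ask whether Theorem \ref{thm:main} can be improved substantially.
Any such improvement would carry over to the degree of the representing polynomials.

\begin{proposition}\label{prop:degree}
Let $0 < \beta < 1$.
Suppose that all polynomials with at most $n$ monomials that represent NAND modulo $m$ have covering number $\exp(O((\log n)^\beta))$.
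Then, every such polynomial in $k$ variables has degree $\Omega((\log k)^{1/\beta - 1})$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the degree.
We may assume that $k$ is large and that $\Delta \le \sqrt{k}$.
The covering number is at least $k/\Delta \ge \sqrt{k}$, and there are at most $(k+1)^\Delta$ monomials.
Hence, $\log k = O((\Delta\log k)^\beta)$.
\end{proof}

Let $r \ge 2$.
Corollary \ref{cor:covering} permits every $\beta > 1 - 1/r$, and so it recovers the exponent $1/(r-1)$ of \citet{Tardos1998} up to an arbitrarily small loss.
Any $\beta < 1 - 1/r$ would give a larger exponent, and to our knowledge no such degree bound has been proved.

In the other direction, \citet{Brakensiek2019} show that a representation of degree $O((\log k)^{1/(r-1)})$ would imply, under the ETH, a lower bound of $\exp(\exp((\log n)^{1-1/r-o(1)}))$ on the running time.
In that case, the exponent $1-1/r$ in Corollary \ref{cor:horn} would be optimal among all algorithms.

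\end{document}
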